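\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}
\begin{document}
\title{Forward transition and topology dependence of explosive death with higher-order interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations show that globally coupled Stuart-Landau oscillators with conjugate $2$-simplex interactions stop oscillating explosively, but only the backward transition point has been derived. We prove that the transition occurs, determine its forward branch, and treat arbitrary simplicial complexes of any size. There are three frequency regimes: a jump without hysteresis, a finite hysteresis loop that ends in a heteroclinic cycle, and a regime in which the synchronous oscillation survives every coupling strength. We bound the forward point in closed form; at unit frequency it lies between $5.17$ and $5.30$. The death states are stable on every complex. The oscillation is stable all the way to the forward point whenever the spectral gap is at least $0.93$, which covers global coupling and sufficiently dense Erd\H{o}s-R\'enyi complexes. Near the forward point its stability is decided by a critical gap, which is sharp apart from finitely many exceptional eigenvalues. In particular, in the regime with a finite loop, long rings lose synchrony before they reach the forward point.
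\end{abstract}
\maketitle

\paragraph{Introduction}
In many coupled systems the units act on one another in groups, and simplicial complexes are a standard description of such interactions \cite{battiston}. Coupling can also bring oscillating units to rest \cite{koseska}, for example when it acts through conjugate variables \cite{karnatak}. When the amplitude vanishes in a jump, the transition is called explosive death \cite{verma,zhao}.

Ghosh, Verma, Jalan and Shrimali \cite{ghosh} found explosive death in globally coupled Stuart-Landau oscillators with conjugate triadic interactions. They derived the backward point, at which four homogeneous steady states (HSS) appear. The forward point, the stability of the oscillation and the hysteresis were obtained by simulation, and other topologies were left open. Later studies report hysteresis and saddle-node thresholds for other triadic couplings, again with global connectivity \cite{dutta,epjst}. We know of no derivation of the forward point, and no proof that the oscillation is stable in the network.

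Two older lines of work are relevant. First, we observe that the synchronized dynamics is a slice of the normal form for $1{:}4$ resonance \cite{arnold}. The phase portraits of that equation, including its heteroclinic cycles, have been charted with numerical help \cite{bk,krauskopf}, and its limit cycles have been studied analytically \cite{chow,agp,lm}. The planar portraits below and the uniqueness of the cycle belong to that theory, and we include short proofs. Bounding a saddle connection by curves without contact is also an established method \cite{ggt}. Second, synchronous oscillations near a homoclinic orbit are generically unstable to long waves \cite{crv}, and a similar instability occurs in globally coupled ensembles \cite{zaks}. It therefore needs to be decided whether a network can follow the planar cycle to its end.

Here we answer this question and locate the forward point. The main step is a stability criterion for the cycle that does not require knowing the cycle. It combines a concavity property of the master stability equation \cite{pecora,gambuzza} with a reflection inequality. All results are analytical, and the simulated values used for comparison are those of Ref.~\cite{ghosh}.

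\paragraph{Model:}
Let $D_{ijk}\ge0$ be the adjacency tensor of the $2$-simplices, symmetric in its indices, and let $K_i=\sum_{j,k}D_{ijk}>0$. For $\omega,\epsilon>0$ and $i=1,\dots,N$, consider
\begin{equation}\label{model}
\begin{aligned}
\dot x_i&=(1-x_i^2-y_i^2)x_i-\omega y_i+\frac{\epsilon}{K_i}\sum_{j,k}D_{ijk}(x_jy_k^2-x_i^3),\\
\dot y_i&=(1-x_i^2-y_i^2)y_i+\omega x_i+\frac{\epsilon}{K_i}\sum_{j,k}D_{ijk}(y_jx_k^2-y_i^3).
\end{aligned}
\end{equation}
If $D_{ijk}=1$ for all triples, this is the triadic model of Ref.~\cite{ghosh} with $\epsilon=\epsilon_h$. Excluding repeated indices only changes this to $\epsilon=\epsilon_h(N-1)(N-2)/N^2$. On irregular complexes, the factor $1/K_i$ allows synchronized states to exist. The order parameter $A$ is the peak-to-peak amplitude of $x_i$, divided by its value $2$ at zero coupling.

The topology enters through $W_{ij}=\sum_kD_{ijk}/K_i$. This stochastic matrix is self-adjoint for the weights $K_i$. We assume that it is irreducible and write the eigenvalues of $I-W$ as
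\[
0=\nu_1<\nu_2\le\dots\le\nu_N\le 3/2 .
\]
The last inequality follows by expanding $\sum D_{ijk}(f_i+f_j+f_k)^2\ge0$. We call $\nu_2$ the gap. Global coupling has $\nu_2=1$, or $N/(N-1)$ if repeated indices are excluded.

Synchronized states $x_i+\mathrm{i}y_i=z=re^{\mathrm{i}\theta}$ obey
\[
\dot z=(1+\mathrm{i}\omega)z-(1+\epsilon/2)|z|^2z-(\epsilon/2)\bar z^3 .
\]
With $\psi=2\theta$, $c=\cos\psi$ and $s=\sin\psi$, this reads
\begin{equation}\label{sync}
\dot r=r\,[1-r^2(1+\epsilon c^2)],\qquad \dot\theta=\omega+\epsilon r^2sc .
\end{equation}
The equation is invariant under a quarter turn, $\psi\mapsto\psi+\pi$. Its origin is a source and its forward orbits are bounded. The other equilibria have $\tan\psi=-u$ and $r^2=1-\omega/u$, where
\begin{equation}\label{roots}
\omega u^2-\epsilon u+\omega(1+\epsilon)=0 .
\end{equation}
The roots $u_-\le u_+$ satisfy $u_-u_+=1+\epsilon$. They are real when $\epsilon$ is at least the backward point of Ref.~\cite{ghosh},
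\[
\epsilon_B=2\omega^2+2\omega\sqrt{1+\omega^2}.
\]
For $\epsilon>\epsilon_B$, we shall see that $u_+$ gives four sinks and $u_-$ gives four saddles.

\paragraph{Results for synchronized states:}
The forward point is most easily described through the quantity
\[
d=\omega\,(u_--1/u_-).
\]
By Eq.~\eqref{roots}, $d$ decreases from $2\omega^2$ to $\omega^2-1$ as $\epsilon$ increases from $\epsilon_B$ to $\infty$. The inverse function is
\begin{equation}\label{Phi}
\Phi(d)=\frac{2\sqrt{d^2+4\omega^2}}{2+d-\sqrt{d^2+4\omega^2}} .
\end{equation}
We extend it by $\Phi(d)=\epsilon_B$ for $d\ge2\omega^2$, and by $\Phi(d)=\infty$ for $d\le\omega^2-1$.

\medskip\noindent\textbf{Theorem 1.}
{\itshape
(a) There is a forward point $\epsilon_F(\omega)\in[\epsilon_B,\infty]$ such that Eq.~\eqref{sync} has a periodic orbit if and only if $\epsilon<\epsilon_F$. This orbit $\Gamma$ is unique, hyperbolic and attracting, and has $A\ge(1+\epsilon)^{-1/2}$. For $\epsilon\ne\epsilon_F$, every orbit tends to $\Gamma$ or to an equilibrium.

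(b) There are frequencies $\omega_1\in[2^{-1/2},2^{-1/4}]$ and $\omega_2\in[\sqrt2,(1+\sqrt2)^{1/2}]$ such that
\[
\begin{array}{ll}
\epsilon_F=\epsilon_B & \text{for }\omega\le\omega_1,\\
\epsilon_B<\epsilon_F<\infty\quad & \text{for }\omega_1<\omega<\omega_2,\\
\epsilon_F=\infty & \text{for }\omega\ge\omega_2 .
\end{array}
\]
In the first two regimes the period of $\Gamma$ diverges as $\epsilon\uparrow\epsilon_F$. In the second, $\Gamma$ tends to a heteroclinic cycle through the four saddles.

(c) For every $\omega$,
\begin{equation}\label{bounds}
\Phi(\sqrt2)\le\epsilon_F\le\Phi(1).
\end{equation}
For $\omega=1$, more precisely, $5.17<\Phi(4/3)<\epsilon_F<\Phi(5/4)<5.30$.}
\medskip

The last interval contains the simulated values $5.2$ and $5.25$ of Ref.~\cite{ghosh}. That paper saw the cycle collide with unstable fixed points and called the event a subcritical Hopf bifurcation. The collision is in fact a heteroclinic bifurcation, and Eq.~\eqref{trdet} below excludes Hopf bifurcations of the HSS. The amplitude jumps whenever $\epsilon_F$ is finite, but there is no hysteresis for $\omega\le0.707$. For $\omega\ge1.554$, the cycle exists at every coupling strength.

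\paragraph{Results for simplicial complexes:}
From now on, stability refers to all perturbations in $\mathbb R^{2N}$. Define
\begin{equation}\label{Theta}
\Theta(\nu)=\frac{8(2-\nu)(1+\epsilon)}{(4-\nu)(4+3\nu\epsilon)} .
\end{equation}
This function decreases on $[0,3/2]$, and $\Theta(0)=1+\epsilon$.

\medskip\noindent\textbf{Theorem 2.}
{\itshape On every complex, the four HSS with $u=u_+$ are exponentially stable for all $\epsilon>\epsilon_B$.}

\medskip\noindent\textbf{Theorem 3.}
{\itshape Let $\epsilon<\epsilon_F$. The cycle $\Gamma$ is orbitally exponentially stable if $\Theta(\nu_2)\le1$, that is, if
\[
\epsilon\,(16-20\nu_2+3\nu_2^2)\le4\nu_2 .
\]
In particular, it is stable for all $\omega$, all $\epsilon<\epsilon_F$ and all $N$ when
\begin{equation}\label{gap}
\nu_2\ge\nu_0=\frac{10-2\sqrt{13}}{3}=0.9296\ldots
\end{equation}}

Under condition \eqref{gap}, the network therefore has five coexisting attractors throughout $\epsilon_B<\epsilon<\epsilon_F$. Basins of attraction are open, so Theorem 1 also determines the jumps. For $\epsilon<\epsilon_B$, a neighborhood of each nonzero synchronized state is attracted to $\Gamma$. For $\epsilon>\epsilon_F$, a neighborhood of almost every synchronized state is attracted to an HSS. This establishes the hysteresis loop of Ref.~\cite{ghosh} for every $N$. Condition \eqref{gap} also holds, with probability tending to one, for the triangles of an Erd\H{o}s-R\'enyi graph $G(N,p)$ with $Np^2/\ln N\to\infty$.

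Some condition on the gap is necessary. For $\omega<\omega_2$, define the critical gap $\nu_*(\omega)$ by
\begin{equation}\label{nustar}
\Theta(\nu_*)=u_-^2\qquad\text{at }\epsilon=\epsilon_F .
\end{equation}
This is a quadratic equation for $\nu_*$. Since $1<u_-^2\le1+\epsilon_F$ by Theorem 1, it has a unique root in $[0,\nu_0)$. The root is positive exactly when $\omega>\omega_1$.

\medskip\noindent\textbf{Theorem 4.}
{\itshape Let $\omega<\omega_2$.

(a) If $\nu_2>\nu_*$, then $\Gamma$ is orbitally exponentially stable on an interval $(\epsilon',\epsilon_F)$, where $\epsilon'<\epsilon_F$ depends only on $\omega$ and $\nu_2$.

(b) There is a finite set $Z$, depending only on $\omega$, with the following property. If some eigenvalue $\nu_l$ lies in $(0,\nu_*)\setminus Z$, then the largest modulus of a Floquet multiplier of $\Gamma$ tends to infinity as $\epsilon\uparrow\epsilon_F$.}
\medskip

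For $\omega=1$ we obtain $0.17<\nu_*<0.21$. For $\omega_1<\omega<\omega_2$, part (b) applies to every sufficiently long ring of triangles $\{i,i+1,i+2\}$. Thus the backward point is the same on all complexes, whereas the stable part of the forward branch depends on the topology.

\paragraph{Analytical Calculations:}
We put $\delta=1/\omega$ and $\eta=1/\epsilon$ throughout.

\medskip\noindent\emph{(i) Linearization and proof of Theorem 2.}
Linearize Eq.~\eqref{model} about a synchronized solution and diagonalize $W$. The mode with eigenvalue $\nu$ obeys $\dot\xi=(J-\nu\epsilon H)\xi$. Here $J$ is the Cartesian Jacobian of Eq.~\eqref{sync}, and
\[
H=\begin{pmatrix}y^2&2xy\\2xy&x^2\end{pmatrix}.
\]
In the polar frame $(e_r,e_\theta)$, the entries of $H/r^2$ are $\frac32s^2$ and $c^2-\frac12s^2$ on the diagonal, and $\frac32sc$ off it. Write $\xi=r(ae_r+be_\theta)$ and use the time $d\tau=\epsilon r^2dt$. For $\nu=0$, the components $(a,b)$ are the variations of $(\ln r,\theta)$. We obtain
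\begin{equation}\label{mode}
\frac{d}{d\tau}\binom ab=M_\nu(\psi)\binom ab,\qquad
M_\nu=\begin{pmatrix}
-2\eta-2c^2-\frac32\nu s^2&(4-\frac32\nu)sc\\[2pt]
(2-\frac32\nu)sc&(2-\nu)c^2-(2-\frac\nu2)s^2
\end{pmatrix}.
\end{equation}
The matrix does not involve $r$. Using $c^2+s^2=1$,
\begin{equation}\label{trdet}
\operatorname{tr}M_\nu=-2\eta-\nu-2s^2<0,\qquad
\det M_\nu=(4-\nu)(\eta+\tfrac34\nu)\,[s^2-\Theta(\nu)c^2].
\end{equation}
For $\epsilon>\epsilon_B$ we have $u_+^2>1+\epsilon\ge\Theta(\nu)$. Every mode is therefore stable at $u_+$, which proves Theorem 2. Since $u_-^2<\Theta(0)$, the equilibria with $u=u_-$ are saddles of Eq.~\eqref{sync}.

\medskip\noindent\emph{(ii) Closed invariant curves.}
Set $R=\epsilon r^2/\omega$, and let a dot now denote differentiation with respect to $2\omega t$. Equation \eqref{sync} becomes
\begin{equation}\label{planar}
\dot R=Rg,\qquad\dot\psi=\Omega,\qquad
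g=\delta-R(\eta+c^2),\qquad\Omega=1+Rsc .
\end{equation}
We will use the identities
\begin{equation}\label{ident}
\dot\Omega=scRg\quad\text{on }\Omega=0,\qquad
\dot g=2scR\Omega\quad\text{on }g=0 .
\end{equation}
On $\Omega=0$, writing $\tan\psi=-u$, we have $R=u+1/u$ and $g=\delta-\eta u-(1+\eta)/u$. There, $g>0$ exactly when $u_-<u<u_+$.

By a \emph{loop} we mean a periodic orbit, or a Jordan curve made of equilibria and consistently oriented connecting orbits. The generalized Poincar\'e-Bendixson theorem for analytic fields \cite{perko} says that the limit set of a bounded orbit is an equilibrium, a periodic orbit, or a closed chain of connecting orbits. In the last case it contains a loop.

\medskip\noindent\textbf{Lemma 1.}
{\itshape There is at most one loop. It is a graph $R(\psi)$ around the origin, with $\Omega>0$ except at equilibria. If it is a periodic orbit, it is hyperbolic and attracting.}

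\emph{Proof.} In the coordinates $(\ln r,\theta)$, the divergence of Eq.~\eqref{sync} is $\epsilon r^2\operatorname{tr}M_0<0$. This gives the last claim. By Green's theorem, it also forces every loop to surround the origin. The orientation is counterclockwise because $\Omega=1$ on $\theta=0$.

Almost every ray from the origin meets the loop transversally. Going outward along such a ray, the signs of $\Omega$ at the crossings alternate, and the last sign is positive. But $\Omega$ is affine in $R$ and equals $1$ at $R=0$, so it cannot pass from negative to positive. Hence $\Omega\ge0$ on the loop. By Eq.~\eqref{ident}, it can then vanish only at equilibria, and the loop is a graph. Two different graphs would enclose a region with zero boundary flux and negative divergence, which is impossible. \hfill$\square$

\medskip\noindent\textbf{Lemma 2.}
{\itshape Suppose that at $(\delta',\eta')$ there is a loop $\hat R(\psi)$ that is periodic or passes only through saddles. If $\delta-\delta'<(\eta-\eta')\hat R(\psi)$ for all $\psi$, then there is a periodic orbit at $(\delta,\eta)$.}

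\emph{Proof.} The change of parameters leaves $\Omega$ fixed and strictly decreases $g$ on the loop. The new field therefore points into the enclosed region. At the former saddles it points radially inward. Since $\Omega>0$ in the rest of the region, the only equilibrium there is the repelling origin. The Poincar\'e-Bendixson theorem gives a periodic orbit. \hfill$\square$

\medskip\noindent\emph{(iii) The forward point and the two frequencies.}
Fix $\omega$. A periodic orbit exists for $\epsilon<\epsilon_B$, when the origin is the only equilibrium. The set of couplings with a periodic orbit is open by hyperbolicity. By Lemma 2, it contains every coupling smaller than one of its members. It is therefore an interval $(0,\epsilon_F)$, and Lemma 2 also excludes all loops for $\epsilon>\epsilon_F$. Since $\dot r>0$ for $0<r^2<1/(1+\epsilon)$, the cycle lies outside this disk. This proves Theorem 1(a). By uniqueness, $R(\psi)$ has period $\pi$ on $\Gamma$.

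The inequality $\epsilon_F>\epsilon_B$ holds exactly when $\Gamma$ exists at $\epsilon_B$, which is an open condition on $\omega$. Suppose that it holds at $\omega'$. The saddle-node has $u=u'=\sqrt{1+\epsilon_B(\omega')}$, angle $\psi_1=\pi-\arctan u'$, and $R=R_1=u'+1/u'$.

We claim that $R<R_1$ on $\Gamma$. At $\psi_1$ this follows from $\Omega>0$, and so $g>0$ there. By Eq.~\eqref{ident}, $g>0$ on all of $(\pi/2,\psi_1]$. At a maximum of $R$ we have $g=0$ and $\dot g\le0$, hence $sc\le0$. The maximum is thus attained in $(\psi_1,\pi]$, where $g=0$ gives $R=\delta'/(\eta'+c^2)<R_1$. This proves the claim.

Along the saddle-node curve, $\delta=\min_{u>0}[\eta(u+1/u)+1/u]$. A point of this curve with $\omega>\omega'$ has $\eta<\eta'$. Inserting $u=u'$ gives
\[
\delta-\delta'\le(\eta-\eta')R_1<(\eta-\eta')R\quad\text{on }\Gamma .
\]
Lemma 2 applies, so $\{\omega:\epsilon_F>\epsilon_B\}$ is an interval $(\omega_1,\infty)$.

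Lemma 2 with $\eta=\eta'$ shows that $\epsilon_F$ is nondecreasing in $\omega$. Let $\omega_2$ be the infimum of the frequencies with $\epsilon_F=\infty$. Step (v) shows that $\omega_1$ and $\omega_2$ are positive and finite. To see that $\epsilon_F(\omega_2)=\infty$, fix $\eta$, take $\eta'=\eta/2$, and let $\omega'\downarrow\omega_2$. The cycles satisfy $\hat R\ge\delta'/(1+\eta')$, so Lemma 2 applies once $\omega'$ is close to $\omega_2$.

\medskip\noindent\emph{(iv) Separatrices and the end of the cycle.}
Let $\epsilon>\epsilon_B$ and $\psi_0=-\arctan u_-$. The off-diagonal entries of $M_0(\psi_0)$ are negative. At a saddle, the unstable direction therefore has $dR/d\psi<0$, and the stable direction has $dR/d\psi>0$.

Let $\gamma^u$ leave the saddle at $\psi_0$ with $\psi$ increasing. It cannot reach $\Omega=0$ while $\psi_0<\psi\le\pi/2$, because $\dot\Omega>0$ on that part of the nullcline. Let $\gamma^s$ enter the saddle at $\psi_0+\pi$ with $\psi$ increasing. By Eq.~\eqref{ident}, in backward time it stays in $\{g>0,\ \Omega>0\}$ while $\psi>\pi/2$, and it cannot tend to the sink. Both curves are thus graphs over $\psi$ that reach the ray $\psi=\pi/2$. Call their heights on this ray $R^u$ and $R^s$. These depend continuously on $\epsilon$.

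Orbits that start on the ray at or above $R^s$ never pass $\psi_0+\pi$, since $\Omega<0$ above the saddle. The quarter-turn map $\Pi$ of the ray is therefore defined exactly on $(0,R^s)$. It is increasing, satisfies $\Pi(R)>R$ for small $R$, and tends to $R^u$ as $R\uparrow R^s$.

If $R^u<R^s$, then $\Pi$ has a fixed point. Conversely, a fixed point is unique and attracting, so $\Pi(R)<R$ above it and $R^u\le R^s$. Equality would produce a second loop. Hence
\begin{equation}\label{split}
\Gamma\text{ exists}\iff R^u<R^s .
\end{equation}
If $\epsilon_B<\epsilon_F<\infty$, continuity gives $R^u=R^s$ at $\epsilon_F$, which is a heteroclinic cycle. The fixed point of $\Pi$ must tend to $R^s$, since otherwise it would survive at $\epsilon_F$. So $\Gamma$ tends to this cycle.

Whenever $\epsilon_F$ is finite, the period diverges, because a sequence of bounded periods would give a periodic orbit at $\epsilon_F$. Moreover, $\Omega\ge0$ along the orbit of any limit point of the cycles. By Eq.~\eqref{ident}, a limit point with $\Omega=0$ is an equilibrium, and it cannot be a sink. Thus $\Omega$ is bounded below on the cycles outside any neighborhood of the equilibria with $u=u_-$, and the time spent outside that neighborhood is bounded. Writing $\langle\cdot\rangle$ for the $\tau$-average over $\Gamma$, we conclude that
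\begin{equation}\label{limit}
\langle s^2\rangle/\langle c^2\rangle\longrightarrow u_-^2(\epsilon_F)\qquad\text{as }\epsilon\uparrow\epsilon_F .
\end{equation}

\medskip\noindent\emph{(v) Bounds on the forward point.}
For $\epsilon>\epsilon_B$, put
\[
R_0=u_-+1/u_-,\quad Y=R_0/R,\quad\chi=\psi-\psi_0,\quad S=\sin\chi,\quad C=\cos\chi .
\]
Then $R_0\sin2\psi_0=-2$ and $R_0\cos2\psi_0=-d/\omega$. Consider a test curve $\hat Y=1+\kappa(\chi)S$ joining consecutive saddles, with $\kappa>0$ smooth on $[0,\pi]$. On this curve, Eq.~\eqref{planar} gives
\[
\omega Y\Omega=S\,[\omega(\kappa+2S)-dC],\qquad
\omega\dot Y=S\,[2\omega C+dS-\kappa].
\]
The rate of change of $Y-\hat Y(\chi)$ on the curve is therefore $-S\Delta/(\omega Y)$, where
\begin{equation}\label{Delta}
\Delta=S\,[\omega(\kappa+2S)-dC]\,\frac{d\kappa}{d\chi}
+\omega C(\kappa^2-2)-(d-1)\kappa+(\kappa^2-d)S .
\end{equation}
At $\chi=0$ and at $\chi=\pi$, $\Delta$ is a quadratic in $\kappa$ with exactly one positive root. These roots are the values of $|dY/d\chi|$ for $\gamma^u$ and $\gamma^s$ at their saddles, because $\Delta=0$ along an orbit.

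Suppose that $\Delta<0$ on $[0,\pi]$. The endpoint signs show that $\gamma^u$ starts inside the test curve and that $\gamma^s$ ends outside it. Orbits cross the curve only inward, so $R^u<R^s$ and $\Gamma$ exists. If $\Delta>0$ on $[0,\pi]$, all these inequalities reverse and $\Gamma$ does not exist.

For the constant $\kappa=\sqrt2$,
\[
\Delta=\sqrt2\,(1-d)+(2-d)S .
\]
This is positive for $d<1$ and negative for $d>\sqrt2$, which proves Eq.~\eqref{bounds}. Comparing $1$ and $\sqrt2$ with the endpoints $2\omega^2$ and $\omega^2-1$ of the range of $d$ gives the stated intervals for $\omega_1$ and $\omega_2$.

For $\omega=1$, use the variable $v=C/(1+S)\in[-1,1]$. Then
\[
S=\frac{1-v^2}{1+v^2},\qquad C=\frac{2v}{1+v^2},\qquad
S\frac{d}{d\chi}=-\frac{1-v^2}{2}\frac{d}{dv}.
\]
Take $\kappa=1.37+0.14v+0.05v^2$. Equation \eqref{Delta} becomes $(1+v^2)\Delta=P_0-d\,P_1$, with the exact coefficients
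\begin{align*}
P_0&=3.011+0.0991v+0.7364v^2+0.2811v^3-0.1202v^4\\
&\quad-0.0307v^5+0.008v^6+0.0025v^7,\\
P_1&=2.37+0.32v^2+0.28v^3+0.15v^4 .
\end{align*}
For $d=5/4$ and for $d=4/3$, the odd part of $P_0-dP_1$ is $v$ times a factor lying between $-0.022$ and $0.0991-0.0689v^2$. Its modulus is therefore below $0.046$. For $d=5/4$, the even part is
\[
0.0485+0.3364v^2-0.3077v^4+0.008v^6\ge0.0485 .
\]
For $d=4/3$, it is at most $-0.149+0.31v^2(1-v^2)<-0.07$. Thus $\Delta>0$ for $d=5/4$, and $\Delta<0$ for $d=4/3$. Since $\Phi(4/3)=5.171\ldots$ and $\Phi(5/4)=5.291\ldots$, Theorem 1 is proved.

\medskip\noindent\emph{(vi) A reflection inequality.}
The next lemma is the only quantitative information about $\Gamma$ that Theorem 3 needs.

\medskip\noindent\textbf{Lemma 3.}
{\itshape For all $\omega$ and all $\epsilon<\epsilon_F$, $\langle s^2\rangle>\langle c^2\rangle$.}

\emph{Proof.} The cycle solves $dR/d\psi=f(\psi,R)$ with $f=Rg/\Omega$. The reflection $\psi\mapsto\pi/2-\psi$ preserves $sc$ and exchanges $c^2$ with $s^2$. On $[-\pi/4,\pi/4]$, define
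\[
F(\psi)=R(\pi/2-\psi)-R(\psi).
\]
By periodicity, $F$ vanishes at both endpoints. The segment between the two values of $R$ lies in $\Omega>0$. Hence $dF/d\psi=\alpha F+\beta$, where $\alpha$ is a continuous difference quotient of $-f(\pi/2-\psi,\cdot)$, and
\[
\beta=-f(\pi/2-\psi,R)-f(\psi,R)=\frac{(2\eta+1)R}{\Omega}\,(R-R_m),\qquad
R_m=\frac{2\delta}{2\eta+1},
\]
with $R=R(\psi)$. Inside the interval $c^2>1/2$, so $dR/d\psi<0$ whenever $R\ge R_m$. It follows that $\beta$ has at most one interior zero, and can change sign only from positive to negative. Thus $Fe^{-\int\alpha}$ first increases strictly and then decreases strictly. As it vanishes at both ends, $F>0$ inside the interval.

Finally, $2\,d\tau=\sigma\,d\psi$ with $\sigma=R/(1+Rsc)$, and $\sigma$ increases with $R$ at fixed $sc$. Therefore
\[
\int_0^\pi\sigma\,(s^2-c^2)\,d\psi
=\int_{-\pi/4}^{\pi/4}[\sigma(\pi/2-\psi)-\sigma(\psi)]\cos2\psi\,d\psi>0 .\qquad\square
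\]

\medskip\noindent\emph{(vii) Stability of the cycle.}
We now bound the Floquet exponents of Eq.~\eqref{mode} by a single average.

\medskip\noindent\textbf{Lemma 4.}
{\itshape Let $0<\nu\le3/2$. If $\langle s^2\rangle>\Theta(\nu)\langle c^2\rangle$, both Floquet exponents of Eq.~\eqref{mode} along $\Gamma$ have negative real part.}

\emph{Proof.} Write $M_{12}M_{21}=Q\,s^2c^2$ and $M_{22}-M_{11}=\ell_1c^2+\ell_2s^2$, where
\[
Q=(4-\tfrac32\nu)(2-\tfrac32\nu),\qquad
\ell_1=2\eta+4-\nu,\qquad\ell_2=2\eta+2\nu-2 .
\]
Suppose first that $\nu<4/3$, so that $Q>0$. A constant rescaling of $a$ makes $M_\nu(\psi)$ symmetric for all $\psi$. The logarithm of the norm of a solution then grows no faster than the larger eigenvalue,
\[
\Lambda(c^2)=\tfrac12\operatorname{tr}M_\nu
+\tfrac12\sqrt{(\ell_1c^2+\ell_2s^2)^2+4Qc^2s^2}\,.
\]
The radicand is a quadratic form in $(c^2,s^2)$, positive for $0<c^2<1$. Its discriminant is
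\[
16Q(\ell_1\ell_2+Q)=16Q\,(2\eta+\tfrac\nu2)(2\eta+\tfrac\nu2+2)>0 .
\]
It is therefore a product of two affine functions of $c^2$, both positive on $(0,1)$. Their geometric mean is concave. The trace is affine in $c^2$, so $\Lambda$ is concave. By Jensen's inequality, the real parts of the exponents are at most
\[
\langle\Lambda(c^2)\rangle\le\Lambda(\langle c^2\rangle).
\]
By Eq.~\eqref{trdet} and the hypothesis, the matrix with $c^2$ equal to $\langle c^2\rangle$ has negative trace and positive determinant. The right-hand side is thus negative.

Now let $\nu\ge4/3$. Then $M_{22}>M_{11}$ and $Q\le0$. If $Q=0$, the system is triangular. If $Q<0$, a constant rescaling makes its off-diagonal part antisymmetric. In both cases the real parts of the exponents are at most
\[
\langle M_{22}\rangle=(2-\nu)\langle c^2\rangle-(2-\tfrac\nu2)\langle s^2\rangle ,
\]
which is negative by Lemma 3. \hfill$\square$

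\medskip
Since $\Theta$ is decreasing, the hypothesis of Lemma 4 for $\nu_2$ implies it for every transverse mode. The mode $\nu=0$ is covered by Lemma 1. The trivial Floquet multiplier is then simple and all others lie inside the unit circle, which gives orbital exponential stability. Lemma 3 now proves Theorem 3, and Eq.~\eqref{limit} proves Theorem 4(a).

\medskip\noindent\emph{(viii) Instability below the critical gap.}
Let $\omega_1<\omega<\omega_2$. Consider Eq.~\eqref{mode} at $\epsilon_F$ along the connection from $\psi_0$ to $\psi_0+\pi$. At both ends its matrix tends exponentially to $M_\nu(\psi_0)$. For $0\le\nu\le4/3$, this limit has distinct real eigenvalues $\Lambda_-<\Lambda_+$, with eigenvectors $e_\pm$ analytic in $\nu$.

We use the standard Evans function construction \cite{sandstede}. There is a unique solution $\xi\sim e^{\Lambda_+\tau}e_+$ as $\tau\to-\infty$. There is also a unique adjoint solution $\zeta\sim e^{-\Lambda_+\tau}e_+^*$ as $\tau\to+\infty$, where $e_+^*$ belongs to the dual basis. Both are recessive solutions, given by locally uniformly convergent Volterra series, so they are analytic in $\nu$ near $[0,4/3]$. The product $E(\nu)=\zeta\cdot\xi$ does not depend on $\tau$. If $E(\nu)\ne0$, the direction of $\xi$ tends to that of $e_+$ as $\tau\to+\infty$.

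At $\nu=4/3$, the equation for $b$ decouples and $\Lambda_+=M_{22}(\psi_0)$. The component $b$ of $\xi$ never vanishes, and $\zeta$ is a nonzero multiple of $(0,1/b)$. Hence $E(4/3)\ne0$. By analyticity, the set $Z$ of zeros of $E$ in $[0,4/3]$ is finite.

Fix $\nu\in(0,\nu_*)\setminus Z$. By Eqs.~\eqref{trdet} and \eqref{nustar}, $\Lambda_+>0$. In the basis $e_\pm$, let $\mathcal K$ be the cone $|\xi_-|\le|\xi_+|$. There is $\rho>0$ with the following property for $\epsilon$ near $\epsilon_F$. While $\psi$ is within $\rho$ of $\psi_0$ modulo $\pi$, the cone is forward invariant, and in it $\ln|\xi_+|$ grows at a rate of at least $\Lambda_+/2$.

Put $\tau=0$ at $\psi=0$, both on the connection and on $\Gamma$, and let $T$ be the quarter period of $\Gamma$. Choose $L$ so that the angle on the connection is within $\rho/2$ of its limits for $|\tau|\ge L$, and so that $\xi(L)$ is interior to $\mathcal K$. Since $\psi$ is monotone on $\Gamma$, the two cone properties hold for $L\le|\tau|\le T/2$ when $\epsilon$ is near $\epsilon_F$.

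Consider nonzero solutions along $\Gamma$ that lie in $\mathcal K$ at $\tau=-T/2$, and normalize them at $\tau=0$. As $\epsilon\uparrow\epsilon_F$, any limit of such solutions solves the equation along the connection and lies in $\mathcal K$ for all $\tau\le-L$. It must be a multiple of $\xi$, because all other solutions align with $e_-$ as $\tau\to-\infty$. For $\epsilon$ near $\epsilon_F$, all these solutions therefore lie in $\mathcal K$ at $\tau=L$, and hence at $\tau=T/2$.

The quarter-period map thus preserves $\mathcal K$. In it, the map multiplies $|\xi_+|$ by at least a fixed positive constant times $e^{\Lambda_+(T-2L)/2}$. Since $T\to\infty$, its spectral radius diverges. This proves Theorem 4(b).

\medskip\noindent\emph{(ix) The examples.}
In $G(N,p)$ with $Np^2/\ln N\to\infty$, the Chernoff bound shows that, with probability tending to one, every pair of nodes has $(1+o(1))Np^2$ common neighbors. The edge weights $\sum_kD_{ijk}$ are then equal up to a uniform factor $1+o(1)$. By the Rayleigh quotient, $\nu_2$ is $1+o(1)$ times the gap of the normalized graph Laplacian. That gap tends to $1$ in probability when $Np/\ln^2N\to\infty$ \cite{clv}, so condition \eqref{gap} holds.

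The ring of triangles has the eigenvalue
\[
1-\tfrac23\cos(2\pi/N)-\tfrac13\cos(4\pi/N).
\]
It is positive and tends to zero, so it lies in $(0,\nu_*)\setminus Z$ for all large $N$.

Finally, take $\omega=1$. For $\nu<4/3$, $\Theta(\nu)$ increases with $\epsilon$, while $u_-$ decreases. At $\epsilon=\Phi(4/3)$ we have $\Theta(0.17)>3.55>u_-^2$. At $\epsilon=\Phi(5/4)$ we have $\Theta(0.21)<3.25<u_-^2$. Hence $0.17<\nu_*<0.21$.

\paragraph{Conclusion}
We have proved explosive death with conjugate triadic coupling for networks of any size whose gap is at least $\nu_0$, including the globally coupled network in which it was discovered. A finite hysteresis loop occurs exactly for $\omega_1<\omega<\omega_2$. It is bounded by the saddle-node point and by a heteroclinic point that satisfies Eq.~\eqref{bounds}. The death states are stable on every complex, whereas a small gap can destabilize the oscillation before the forward point.

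The theorems describe the synchronized attractors and do not assert that all initial conditions reach them. Such an assertion would be false in general. Take global coupling over all triples, even $N$ and $\omega=0$. Place half of the nodes at $(x_*,x_*)$ and half at $(-x_*,-x_*)$, with $x_*^2=1/(2+\epsilon)$. This is a steady state, and its eigenvalues are $-x_*^2$ times $\epsilon$, $2\epsilon$, $4+\epsilon$ and $4+2\epsilon$. It therefore persists as a stable inhomogeneous state for small $\omega$.

Several questions remain. We have not shown that $Z$ contains no point of $(0,\nu_*)$. For gaps below $\nu_0$, stability is undecided at couplings between the ranges covered by Theorems 3 and 4. The state that a long ring reaches after losing synchrony is also unknown. Finally, adding dyadic conjugate coupling breaks the quarter-turn symmetry used here and calls for a separate analysis.

\end{document}
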